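\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\Stoch}{\mathsf{Stoch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}

\title{A Relative Aldous--Hoover Theorem\\ for Markov Categories without Conditionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
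The Aldous--Hoover Theorem generates an exchangeable matrix from latent variables attached to the matrix, to its rows and to its columns. Chen, Fritz, Gonda, Klingler and Lorenzin proved it in Markov categories that have conditionals and countable Kolmogorov products and satisfy the Cauchy--Schwarz axiom.

We prove a stronger statement under weaker hypotheses: every decomposition of a part of an exchangeable array extends to the whole array. Conditionals are needed only for the object in which the new entries lie, and this condition is also necessary. Kolmogorov products are replaced by products with the Ionescu-Tulcea property. The theorem covers separate and joint exchangeability in every dimension, and it applies in the category of all measurable spaces.

As a consequence we derive Towsner's theorem for Radon distributions, a derivation left open by the above authors, and we extend that theorem twice. Representations by uniform noise and a zero--one measure exist exactly for countably compact distributions. If null sets are understood through iterated integrals, then the relative theorem holds exactly for perfect distributions.
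\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

An infinite random matrix $(Y_{ij})$ is \textbf{row-column exchangeable} if its law does not change when finitely many rows, or finitely many columns, are permuted. For standard Borel entries, the Aldous--Hoover Theorem \cite{aldous,hoover} says that such a matrix can be sampled by independent draws
\begin{equation}\label{eq:AH}
A\sim q,\qquad B_i\sim f(A),\qquad C_j\sim g(A),\qquad Y_{ij}\sim h(A,B_i,C_j).
\end{equation}
Building on the synthetic de Finetti Theorem of \cite{FGP}, Chen, Fritz, Gonda, Klingler and Lorenzin \cite{CFGKL} proved this in every Markov category that has conditionals, has countable Kolmogorov products and satisfies the Cauchy--Schwarz axiom.

The first two assumptions concern all objects of the category at once. They exclude $\Stoch$, the category of all measurable spaces and Markov kernels. Accordingly, \cite[Remark 3.4]{CFGKL} leaves open how to recover Towsner's version of the theorem for Radon distributions \cite{towsner}. The aim of this paper is to determine which conditionals are really needed. The answer is exact once the theorem is put in a \textbf{relative} form.

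To see what this form asks, imagine infinitely many readers who each rate infinitely many books. Suppose that we have a model \eqref{eq:AH} for the ratings $Y_{ij}$, with a taste $B_i$ for each reader and a style $C_j$ for each book. Later we also obtain written reviews $X_{ij}$. The usual theorem gives a model for ratings and reviews together, but its latent variables need not bear any relation to the old ones. The relative theorem says that we can keep the old model and add further traits to it.

Call an object $X$ \textbf{disintegrable} if every state of every $V\otimes X$ has a conditional $V\to X$. For matrices, our main result (Theorems~\ref{thm:weak} and~\ref{thm:necessary}) reads as follows.

\begin{theorem*}
Consider a Markov category that has Ionescu-Tulcea products and satisfies the Cauchy--Schwarz axiom, such as $\Stoch$. Let $(X_{ij},Y_{ij})$ be row-column exchangeable, with the $X_{ij}$ in a disintegrable object. Then every decomposition \eqref{eq:AH} of $(Y_{ij})$ can be continued by draws
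\begin{gather*}
A'\sim q'(A),\qquad B_i'\sim f'(A,A',B_i),\qquad C_j'\sim g'(A,A',C_j),\\
X_{ij}\sim h'(A,A',B_i,B_i',C_j,C_j',Y_{ij})
\end{gather*}
to a decomposition of $(X_{ij},Y_{ij})$. Conversely, only disintegrable objects have this property.
\end{theorem*}

Nothing is assumed about the objects of $Y_{ij}$, $A$, $B_i$ and $C_j$. For trivial $Y_{ij}$ we obtain the theorem of \cite{CFGKL}, with two of its three assumptions weakened. The proof works for arrays of any dimension, whether separately or jointly exchangeable. It uses the Cauchy--Schwarz axiom through a single consequence, and this consequence is necessary too.

In measure theory, Dubins and Freedman \cite{DF} showed that even de Finetti's Theorem fails in some measurable spaces. Alam \cite{alam} proved it for Radon distributions, and Potaptchik, Roy and Schrittesser \cite{PRS} characterized conditionally iid sequences by the existence of one regular conditional distribution. For arrays, the most general result known to us is that of Towsner \cite{towsner}, who assumes that the law of a single entry is a compact measure. There are strict inclusions between classes of probability measures,
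\[
\text{compact}\ \subsetneq\ \text{countably compact}\ \subsetneq\ \text{perfect}.
\]
We prove Aldous--Hoover theorems for both larger classes, and each of them characterizes its class (Theorems~\ref{thm:cc} and~\ref{thm:perfect}). The first uses Towsner's notion of representation. The second uses a weaker notion of measurability.

Several ideas below have earlier sources. Our covariance lemma adapts \cite[Proposition 3.7]{CFGKL}, and it plays the role of Kallenberg's contraction lemma \cite[Lemma 1.3]{kallenberg}. The use of a spare infinite set of indices is classical \cite{aldous,kallenberg,austin08}. For standard Borel spaces, extension and uniqueness statements for representations appear in \cite[Chapter 7]{kallenberg} and \cite{austin15,AP}. The passage from events to points by means of a compact class and a lifting is a standard technique, see \cite{pachl} and \cite[\S343]{fremlin}.

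\subsection*{Summary}

Section~\ref{sec:prelims} introduces the assumptions and the notation for arrays. Section~\ref{sec:main} states the synthetic theorem in a weak and a strong form, together with its converse and a uniqueness result, and then proves them. Section~\ref{sec:measure} treats arbitrary measurable spaces. Appendix~\ref{sec:cubes} shows that cubes of any dimension are disintegrable. Appendix~\ref{sec:counter} shows that conditionals cannot simply be dropped, and that Towsner's theorem cannot be stated as a decomposition in $\Stoch$. Remark~\ref{rem:open} records what we have not settled.

\section{Preliminaries}\label{sec:prelims}

We assume familiarity with Markov categories \cite{fritz}. In place of string diagrams we use a notation with variables, in which every formula abbreviates an equation between states.

\subsection{Markov Categories and Variables}

Let $\cC$ be a Markov category. For morphisms with a common domain, $\langle f_1,\dots,f_n\rangle$ denotes the composite of the $n$-fold copy with $f_1\otimes\dots\otimes f_n$.

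A \textbf{sample} is a state $I\to\Omega$, and a \textbf{variable} is a deterministic morphism out of $\Omega$. We use the same letter for a variable and for its codomain. The \textbf{law} $[V]$ of a variable is its composite with the sample. Tuples of variables are variables. We call $V$ a \textbf{function of} $W$ if $V=vW$ for a deterministic $v$.

Given $f\colon V\to Y$, to \textbf{draw} $Y$ from $f(V)$ means to compose the sample with $\langle\id,fV\rangle$. Two draws commute if neither reads the output of the other. We write
\[
Y\sim f(V)\mid W\qquad\text{if}\qquad [V,W,Y]=\langle \id,f\pi_V\rangle[V,W].
\]
This relation persists when $W$ is replaced by a function of $(V,W)$. If it holds with $W$ trivial, then $f$ is a \textbf{conditional} of $Y$ given $V$.

We write $f=_Vg$ if $\langle\id,f\rangle[V]=\langle\id,g\rangle[V]$. Any two conditionals of $Y$ given $V$ are equal in this sense. Replacing one draw at a time shows that
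\begin{equation}\label{eq:replace}
f=_Vg\quad\Longrightarrow\quad\langle\id,f,\dots,f\rangle[V]=\langle\id,g,\dots,g\rangle[V].
\end{equation}

\subsection{Ionescu-Tulcea Products and Disintegrable Objects}

\begin{definition}\label{def:IT}
A Markov category has \textbf{Ionescu-Tulcea products} if its deterministic subcategory has countable products, and these satisfy the following.
\begin{enumerate}
\item Two morphisms $A\to\prod_nX_n$ with the same finite marginals are equal.
\item For every sequence $f_n\colon A\otimes X_1\otimes\dots\otimes X_{n-1}\to X_n$ there is a morphism $A\to\prod_nX_n$ whose finite marginals are obtained by drawing from $f_1,f_2,\dots$ in turn.
\end{enumerate}
\end{definition}

Countable Kolmogorov products are products in the deterministic subcategory \cite{FR}, and their universal property gives (i) and (ii). In $\Stoch$, the product $\sigma$-algebra has these properties by the Ionescu-Tulcea Theorem, which holds for arbitrary measurable spaces \cite[Chapter 6]{foundations}.

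\begin{definition}
An object $X$ is \textbf{disintegrable} if every variable with values in $X$ has a conditional given any other variable.
\end{definition}

In a category with conditionals, every object is disintegrable. In $\Stoch$, standard Borel spaces are disintegrable, and so are all cubes $\{0,1\}^T$ (Lemma~\ref{lem:cube}).

\begin{lemma}\label{lem:product}
If $\cC$ has Ionescu-Tulcea products, then countable products of disintegrable objects are disintegrable.
\end{lemma}
\begin{proof}
Let $f_n$ be a conditional of $X_n$ given $(V,X_1,\dots,X_{n-1})$, and assemble the $f_n$ into $f\colon V\to\prod_nX_n$. The states $\langle\id,f\rangle[V]$ and $[V,(X_n)_n]$ have the same finite marginals.
\end{proof}

\subsection{The Cauchy--Schwarz Axiom}

The \textbf{Cauchy--Schwarz axiom} \cite[Definition 2.6]{CFGKL} holds in $\Stoch$ \cite[Lemma 2.7]{CFGKL}. For states it says that
\[
\langle f,f\rangle[W]=\langle f,g\rangle[W]=\langle g,g\rangle[W]\quad\Longrightarrow\quad f=_Wg.
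\]
We only need the following consequence.

\begin{definition}
A Markov category is \textbf{identifiable} if, whenever $V=vW$ is a function of $W$ and the morphisms $f\colon W\to Y$ and $g\colon V\to Y$ satisfy
\begin{equation}\label{eq:ident}
\langle v,f,\dots,f\rangle[W]=\langle\id,g,\dots,g\rangle[V]
\end{equation}
for every number $n$ of copies of $f$ and $g$, we have $f=_Wgv$.
\end{definition}

\begin{lemma}\label{lem:CS}
The Cauchy--Schwarz axiom implies identifiability. In an identifiable category, $g=_Vg'$ implies $gv=_Wg'v$ whenever $V=vW$ is a function of $W$.
\end{lemma}
\begin{proof}
Discarding $V$ in the case $n=2$ of \eqref{eq:ident} gives $\langle f,f\rangle[W]=\langle gv,gv\rangle[W]$. Applying $g$ to the first output in the case $n=1$, and swapping the outputs, gives $\langle f,gv\rangle[W]=\langle gv,gv\rangle[W]$. Hence $f=_Wgv$. For the second claim, \eqref{eq:replace} shows that \eqref{eq:ident} holds with $f=g'v$.
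\end{proof}

\begin{assumption}\label{ass}
Unless stated otherwise, $\cC$ has Ionescu-Tulcea products and is identifiable.
\end{assumption}

This holds in $\Stoch$ and in every category considered by the main theorem of \cite{CFGKL}.

\subsection{Exchangeable Arrays}

Fix a finite nonempty set of colours. A \textbf{vertex set} is a countable coloured set in which every colour occurs infinitely often. All maps between vertex sets are understood to preserve colours.

A \textbf{shape} is a countable set of labels $\lambda$, each equipped with an object and with a finite, possibly empty, word in the colours. An \textbf{entry} over a vertex set $J$ is a pair $(\lambda,e)$, where $e$ is a tuple of distinct vertices whose colours spell the word of $\lambda$. The vertices of $e$ form its \textbf{support}. An \textbf{array} $X$ over $J$ is a family of variables $X_{\lambda,e}$ with values in the respective objects. We regard it as a single variable with values in their product. A \textbf{subarray} is obtained by selecting some of the labels.

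An injection $\varphi\colon K\to J$ gives an array $\varphi^*X=(X_{\lambda,\varphi e})_{\lambda,e}$ over $K$. For an inclusion we write $X|_K$.

\begin{definition}
An array $X$ over $J$ is \textbf{exchangeable} if $[\sigma^*X]=[X]$ for every finite permutation $\sigma$ of $J$.
\end{definition}

Two colours and the single word (row, column) give row-column exchangeable matrices. One colour gives jointly exchangeable arrays.

On a finite set, any two injections into $J$ differ by a finite permutation. By Definition~\ref{def:IT}(i), the law of $\varphi^*X$ therefore does not depend on the injection $\varphi\colon K\to J$ when $X$ is exchangeable. We call this law the \textbf{transport} of $X$ to $K$.

For a finite $s\subseteq J$, the \textbf{block} $X_s$ consists of the entries with support exactly $s$. We write $X_{\le s}$, $X_{<s}$ and $X_{\not\ge s}$ for the entries whose support is contained in $s$, is properly contained in $s$, and does not contain $s$, respectively.

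If $R$ is a countable coloured set disjoint from $J$, then an array over $R\sqcup J$ can be read as an array over $J$, by making the vertices from $R$ and their positions part of the label. This preserves exchangeability.

\begin{definition}
Let $X$ be exchangeable over $J$, and let $R$ be a second vertex set. The \textbf{tail completion} $X^+$ is the transport of $X$ to $R\sqcup J$, read as an array over $J$. We identify $X$ with the subarray of entries that avoid $R$.
\end{definition}

For a matrix, $X^+_\emptyset$ is the corner spanned by the spare rows and columns. The block of a row is the tail of that row, the block of a column is the tail of that column, and the block of a row together with a column is a single entry.

\subsection{Layered Arrays}

\begin{definition}\label{def:layered}
Let $(L,M)$ be exchangeable. We call $M$ \textbf{layered over} $L$ if for every finite $s$ there is a morphism $g_s$ with
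\[
M_s\sim g_s(L_{\le s},M_{<s})\mid(L,M_{\not\ge s}).
\]
We call $M$ \textbf{layered} if it is layered over the empty array.
\end{definition}

By exchangeability, a morphism that works for $s$ can be moved along any bijection $s\to s'$. So one morphism suffices for each \textbf{type} of set, where the type counts the vertices of each colour. The next two lemmas do not use identifiability.

\begin{lemma}[Factorization]\label{lem:factor}
The array $M$ is layered over $L$ with morphisms $g_s$ if and only if the following holds for every finite family $\D$ of finite sets that is closed under subsets. The law $[L,(M_s)_{s\in\D}]$ arises from $[L]$ by drawing each $M_s$ from $g_s(L_{\le s},M_{<s})$, in an order compatible with inclusion.
\end{lemma}
\begin{proof}
Draws for incomparable sets commute, so the choice of order does not matter. If $M$ is layered over $L$, then the factorization follows by induction, since no set preceding $s$ contains $s$.

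Conversely, fix $s$. Any finitely many sets that do not contain $s$ lie in a family $\D$ as above in which $s$ is maximal. Drawing $M_s$ last gives the equation of Definition~\ref{def:layered} on the corresponding marginal. Definition~\ref{def:IT}(i) concludes the proof.
\end{proof}

\begin{lemma}[Transitivity]\label{lem:trans}
Let $(L,N,M)$ be exchangeable. If $N$ is layered over $L$ and $M$ is layered over $(L,N)$, then $(N,M)$ is layered over $L$.
\end{lemma}
\begin{proof}
The draws of the $M_s$ with $s\in\D$ read only blocks indexed by $\D$. Hence $[L,(N_s,M_s)_{s\in\D}]$ arises from $[L]$ by drawing first all these $N_s$ and then all these $M_s$. The draw of $M_s$ reads $N_t$ only for $t\subseteq s$, so it can be moved to just after that of $N_s$. Now apply Lemma~\ref{lem:factor}.
\end{proof}

\begin{definition}
A \textbf{representation} of an exchangeable array $Y$ is a layered array $L$ together with a subarray that has the law of $Y$. A representation of $(X,Y)$ \textbf{extends} $L$ if it has the form $(L,M)$, where $L$ has its given law and supplies the copy of $Y$, and $M$ is layered over $L$ and supplies the copy of $X$.
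\end{definition}

For a matrix, a decomposition \eqref{eq:AH} is a representation with blocks $A$, $B_i$, $C_j$ and $Y_{ij}$. Conversely, every representation of a matrix yields such a decomposition by Lemma~\ref{lem:factor}.

\section{A Relative Aldous--Hoover Theorem}\label{sec:main}

\subsection{Statements of the Theorem}

\begin{theorem}[Relative Aldous--Hoover Theorem, weak form]\label{thm:weak}
Let $\cC$ satisfy Assumption~\ref{ass}. Let $(X,Y)$ be an exchangeable array such that the entries of $X$ lie in disintegrable objects. Then every representation of $Y$ extends to a representation of $(X,Y)$. In particular, $X$ has a representation.
\end{theorem}

The strong form names the latent variables. It asks for only one conditional for each type of block, and it makes no assumption on the objects.

\begin{theorem}[Relative Aldous--Hoover Theorem, strong form]\label{thm:strong}
Let $\cC$ satisfy Assumption~\ref{ass}, and let $(L,X)$ be exchangeable with $L$ layered. Suppose that every $X^+_s$ has a conditional given $(L^+_{\le s},X^+_{<s})$. Then $(L^+\setminus L,X^+)$ is layered over $L$.

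In particular, for any exchangeable $X$, the tail completion $X^+$ is layered if and only if every $X^+_s$ has a conditional given $X^+_{<s}$.
\end{theorem}

\begin{remark}
For a matrix, the last condition concerns three conditionals: a row tail given the corner, a column tail given the corner, and an entry given its two tails and the corner. Apply Lemma~\ref{lem:factor} to $X^+$ and the first $n$ rows and columns, and let $R$ play the role of the remaining ones. The result is the strong form \cite[Theorem 3.6]{CFGKL}. So that decomposition holds exactly when these three conditionals exist. In $\Stoch$, this is an analogue for arrays of the criterion of \cite{PRS}.
\end{remark}

The hypotheses of Theorem~\ref{thm:weak} cannot be weakened.

\begin{theorem}[Necessity of the hypotheses]\label{thm:necessary}
Let $\cC$ be any Markov category with Ionescu-Tulcea products.
\begin{enumerate}
\item If the conclusion of Theorem~\ref{thm:weak} holds whenever the entries of $X$ lie in a given object, then this object is disintegrable. It suffices to assume this for matrices.
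\item The conclusion holds for all exchangeable $(X,Y)$ if and only if $\cC$ is identifiable and all its objects are disintegrable.
\end{enumerate}
\end{theorem}

We also obtain a synthetic counterpart of the uniqueness theorem of Hoover and Kallenberg \cite[Chapter 7]{kallenberg}.

\begin{corollary}[Uniqueness]\label{cor:unique}
Let $L=(Y,P)$ and $L'=(Y,P')$ be representations of $Y$, where the entries of $P$ and $P'$ lie in disintegrable objects. Then they have a common extension. That is, there is a layered array $Z$ containing $L$ and $L'$ with the same copy of $Y$, such that $Z\setminus L$ is layered over $L$ and $Z\setminus L'$ is layered over $L'$.
\end{corollary}

\subsection{Covariance}

The following statement involves only one conditional, namely the one that it is about.

\begin{proposition}[Covariance]\label{prop:cov}
Let $(U,V)$ be exchangeable over $J$, and let $K\subseteq J$ be a vertex set. If $f$ is a conditional of $U|_K$ given $V|_K$, then
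\[
U|_K\sim f(V|_K)\mid V.
\]
\end{proposition}
\begin{proof}
Choose an injection $\varphi\colon J\to J$ with image $K$, and use it to identify $U|_K$ with $\varphi^*U$ and $V|_K$ with $\varphi^*V$. Since $[\varphi^*U,\varphi^*V]=[U,V]$, the morphism $f$ is also a conditional of $U$ given $V$.

For a finite permutation $\sigma$, exchangeability shows that $(\sigma^*)^{-1}f\sigma^*$ is another conditional of $U$ given $V$. Thus it is $=_V f$. By \eqref{eq:replace}, applying $\sigma^*$ to all outputs of
\[
\langle\id,f,\dots,f\rangle[V]
\]
gives $\langle\id,f,\dots,f\rangle[\sigma^*V]$, which is the same state. This state is therefore the law of an exchangeable array, and so it is also invariant under $\varphi^*$. Using $[V]=[\varphi^*V]$, we get
\[
\langle\varphi^*,\varphi^*f,\dots,\varphi^*f\rangle[V]=\langle\id,f,\dots,f\rangle[\varphi^*V].
\]
Identifiability gives $\varphi^*f=_Vf\varphi^*$. The left-hand side is a conditional of $\varphi^*U$ given $V$, and hence so is the right-hand side. This is the claim.
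\end{proof}

\subsection{Three Lemmas}

The first lemma deals with the new entries.

\begin{lemma}\label{lem:new}
Let $(L,X)$ be exchangeable, and suppose that every $X^+_s$ has a conditional given $(L^+_{\le s},X^+_{<s})$. Then $X^+$ is layered over $L^+$.
\end{lemma}
\begin{proof}
Fix $s$. Read the transport of $(L,X)$ to $R\sqcup J$ as an array over $R\sqcup(J\setminus s)$. Let $U$ be the subarray of those entries of $X$ whose support contains $s$, and let $V$ consist of all other entries of $X$ and all entries of $L$. Then
\[
U|_R=X^+_s,\qquad V|_R=(L^+_{\le s},X^+_{<s}),\qquad V=(L^+,X^+_{\not\ge s}).
\]
Apply Proposition~\ref{prop:cov} with $K=R$.
\end{proof}

The second lemma deals with the old latent variables. Their objects are arbitrary, so the required morphisms have to be built from the given ones.

\begin{lemma}\label{lem:old}
If $L$ is layered, then $N=L^+\setminus L$ is layered over $L$.
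\end{lemma}
\begin{proof}
Let $\widehat L$ be the transport of $L$ to $R\sqcup J$, which is layered. List the nonempty finite subsets of $R$ as $r_1,r_2,\dots$ in an order compatible with inclusion. Then $N_s=(\widehat L_{s\cup r_k})_{k\ge1}$. No entry of
\[
W_k=(L,\ N_{\not\ge s},\ \widehat L_{s\cup r_1},\dots,\widehat L_{s\cup r_{k-1}})
\]
has a support containing $s\cup r_k$. Moreover, $\widehat L_{<s\cup r_k}$ is a function of $(L_{\le s},N_{<s},\widehat L_{s\cup r_1},\dots,\widehat L_{s\cup r_{k-1}})$. Since $\widehat L$ is layered, there are therefore morphisms $f_k$ with
\[
\widehat L_{s\cup r_k}\sim f_k(L_{\le s},N_{<s},\widehat L_{s\cup r_1},\dots,\widehat L_{s\cup r_{k-1}})\mid W_k.
\]
Definition~\ref{def:IT}(ii) assembles them into a morphism $g_s$. The relation $N_s\sim g_s(L_{\le s},N_{<s})\mid(L,N_{\not\ge s})$ holds on finite marginals, and hence it holds.
\end{proof}

The third lemma brings the two together on one sample.

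\begin{lemma}\label{lem:couple}
Let $(X,Y)$ be exchangeable, and let $k$ be a conditional of $X$ given $Y$. Let $L$ be an exchangeable array containing a copy of $Y$. Drawing $X$ from $k(Y)$ gives an exchangeable array $(L,X)$ in which $(X,Y)$ has its original law.
\end{lemma}
\begin{proof}
Write $y$ for the projection from $L$ to $Y$, so that $[L,X]=\langle\id,ky\rangle[L]$. The law of $(X,Y)$ is correct by the choice of $k$. For a finite permutation $\sigma$, the morphism $k'=(\sigma^*)^{-1}k\sigma^*$ is another conditional of $X$ given $Y$. Hence $k'y=_Lky$ by Lemma~\ref{lem:CS}. As $y$ commutes with $\sigma^*$, we obtain
\[
[\sigma^*L,\sigma^*X]=(\sigma^*\otimes\sigma^*)\langle\id,k'y\rangle[L]=\langle\id,ky\rangle[\sigma^*L]=[L,X].\qedhere
\]
\end{proof}

\subsection{Proof of the Relative Aldous--Hoover Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By Lemma~\ref{lem:old}, $N=L^+\setminus L$ is layered over $L$. By Lemma~\ref{lem:new}, $X^+$ is layered over $L^+=(L,N)$. Lemma~\ref{lem:trans} gives the first claim. For the second claim, take $L$ empty. The conditionals are then necessary, since the morphisms in Definition~\ref{def:layered} are such conditionals.
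\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $L$ represent $Y$. By Lemma~\ref{lem:product}, the whole array $X$ lies in a disintegrable object, and so does every block $X_s^+$. Lemma~\ref{lem:couple} gives an exchangeable array $(L,X)$, and Theorem~\ref{thm:strong} shows that $M=(L^+\setminus L,X^+)$ is layered over $L$. Finally, $(L,M)$ is layered by Lemma~\ref{lem:trans}.
\end{proof}

For the matrices in the introduction, $M$ has nontrivial blocks only at the empty set, at a row, at a column, and at a row together with a column. These are $A'$, $B_i'$, $C_j'$ and $X_{ij}$.

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Lemma~\ref{lem:couple} gives an exchangeable array $(Y,P,P')$ containing both $L$ and $L'$. Let $Z$ be its tail completion. Apply Theorem~\ref{thm:strong} once to $(L,P')$ and once to $(L',P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
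(i) Given variables $V$ and $X$, consider the constant matrices $Y_{ij}=V$ and $X_{ij}=X$. The matrix $Y$ has the representation \eqref{eq:AH} with $A=V$, with trivial $B_i$ and $C_j$, and with $h$ the identity. In any extension, Lemma~\ref{lem:factor} shows that $X_{11}$ is obtained by a composite of draws from $V$. This composite is a conditional of $X$ given $V$. The same argument applies to constant arrays of any shape.

(ii) In view of (i) and Theorem~\ref{thm:weak}, it remains to deduce identifiability from the conclusion. Assume \eqref{eq:ident}. Draw $Y_i$ from $f(W)$ for every vertex $i$, and regard $W$ and $V$ as entries with empty support. The resulting array is exchangeable. By \eqref{eq:ident} and Lemma~\ref{lem:factor}, its subarray $L=(V,(Y_i)_i)$ is layered, with $Y_i$ drawn from $g(V)$. So $L$ represents itself.

Extend this representation to $(W,L)$. The entry $W$ lies in the block $M_\emptyset$, so $W\sim k(V)\mid L$ for some $k$. Hence $[V,W,Y_i]=\langle\id,k,g\rangle[V]$, which gives $Y_i\sim g(V)\mid W$. Thus both $gv$ and $f$ are conditionals of $Y_i$ given $W$, and $f=_Wgv$.
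\end{proof}

\section{The Aldous--Hoover Theorem for Measurable Spaces}\label{sec:measure}

We now take $\cC=\Stoch$. The entries of $X$ with label $\lambda$ lie in an arbitrary measurable space $(S_\lambda,\Sigma_\lambda)$, and their common law is denoted $\mu_\lambda$. All products carry the product $\sigma$-algebra. The plan is to apply Theorem~\ref{thm:weak} to the indicators of all events, and then to recover points from events.

\subsection{Functional Representations}

A \textbf{noise} consists of a probability space $\Omega_\tau$ for each type $\tau$. It gives independent variables $\omega_s$, one for each finite set $s$ of vertices, taken from the space that belongs to the type of $s$. For an entry $(\lambda,e)$ with support $s$, let $\omega_e=(\omega_t)_{t\subseteq s}$, indexed by the subsets of positions in $e$. It lies in a finite product $\Omega^\lambda$ of noise spaces.

Following Bledsoe and Morse \cite{BM}, call a subset $N$ of a finite product of probability spaces a \textbf{nilset} if the following holds for every ordering of the factors: for almost every $x_1$, for almost every $x_2$, and so on, the point $x$ lies outside $N$. Subsets of null sets are nilsets.

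\begin{definition}
A \textbf{Fubini representation} of $X$ consists of a noise and of functions $F_\lambda\colon\Omega^\lambda\to S_\lambda$ such that, for each $E\in\Sigma_\lambda$, the function $1_E\circ F_\lambda$ agrees outside a nilset with a measurable function $G_{\lambda,E}\colon\Omega^\lambda\to\{0,1\}$, and
\begin{equation}\label{eq:indicators}
\bigl(1_E(X_{\lambda,e})\bigr)_{\lambda,e,E}\ \overset{d}{=}\ \bigl(G_{\lambda,E}(\omega_e)\bigr)_{\lambda,e,E}.
\end{equation}
The representation is \textbf{complete} if the nilsets can be taken to be null sets.
\end{definition}

In a complete representation, $F_\lambda$ is measurable for the completed product measure, and $(X_{\lambda,e})\overset{d}{=}(F_\lambda(\omega_e))$ in the usual sense. This is the kind of representation constructed in \cite{towsner}. In a Fubini representation,
\[
\mathbb P\bigl(X_{\lambda_k,e_k}\in E_k\text{ for }k\le m\bigr)=\int\!\cdots\!\int\prod_{k\le m}1_{E_k}\bigl(F_{\lambda_k}(\omega_{e_k})\bigr),
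\]
where the finitely many noise variables may be integrated in any order, using the completion of each factor. This weaker notion still has content. For a sequence in a countably generated space, $F(\omega_\emptyset,\cdot)$ is measurable for the completed measure for almost every $\omega_\emptyset$, so the sequence is a mixture of iid sequences. The example of \cite{DF} thus has no Fubini representation.

A probability measure $\mu$ on $(S,\Sigma)$ is \textbf{compact} if it is inner regular with respect to a class $\K\subseteq\Sigma$ in which every subfamily with the finite intersection property has nonempty intersection. It is \textbf{countably compact} if this is required only of countable subfamilies. It is \textbf{perfect} if, for every measurable map $\chi$ into a standard Borel space, $\chi(S)$ contains a Borel set of full $\chi_*\mu$-measure. Radon measures are compact, each of the three properties implies the next, and neither of these two implications can be reversed \cite[\S342, \S451]{fremlin}.

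Let $\Delta$ be the set of countable subsets of $\bigsqcup_\lambda\Sigma_\lambda$. A \textbf{cone} is a set $\{a\in\Delta:a\supseteq a_0\}$ with $a_0\in\Delta$. Countable intersections of cones are cones. So we obtain a probability space by giving measure $1$ to the sets that contain a cone and measure $0$ to their complements. The cones show that it is countably compact. As a state of $\Stoch$ it is deterministic.

\begin{theorem}[Countably compact distributions]\label{thm:cc}
For an exchangeable array $X$ in $\Stoch$, the following are equivalent:
\begin{enumerate}
\item Every $\mu_\lambda$ is countably compact.
\item $X$ has a complete representation in which all noise spaces are uniform cubes $[0,1]^T$, except that $\Omega_\emptyset=\Delta\times[0,1]^T$.
\item $X$ has a complete representation with countably compact noise spaces.
\end{enumerate}
In this case, if $(X,Y)$ is exchangeable, then every complete representation of $Y$ extends to one of $(X,Y)$ after multiplying its noise by a noise as in (ii). If the $\mu_\lambda$ are compact, then $\Delta$ can be omitted.
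\end{theorem}

The last sentence contains Towsner's theorem. His arrays are indexed by sets, and they are included by repeating each entry for all enumerations of its support.

\begin{theorem}[Perfect distributions]\label{thm:perfect}
Let $(X,Y)$ be exchangeable, and let every $\mu_\lambda$ be perfect. Given a Fubini representation of $Y$ with noise $(\Omega_\tau)$, there are measure-preserving maps $\Omega'_\tau\to\Omega_\tau$ and a Fubini representation of $(X,Y)$ with noise $(\Omega'_\tau)$ in which $Y$ is given by the original functions composed with these maps. In particular, $X$ has a Fubini representation.

Conversely, if this extension property holds whenever all entries of $X$ have law $\mu$, then $\mu$ is perfect.
\end{theorem}

\subsection{Representing Events}

The following step needs no hypothesis on the spaces.

\begin{proposition}\label{prop:events}
Let $(X,Y)$ be exchangeable, and let a Fubini representation of $Y$ with noise $(\Omega_\tau)$ be given. Then there are a set $T$ and measurable functions $G_{\lambda,E}$ of the noise $\Omega_\tau\times[0,1]^T$, for the labels $\lambda$ of $X$ and all $E\in\Sigma_\lambda$, which together with the given functions for $Y$ satisfy \eqref{eq:indicators} for $(X,Y)$.
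\end{proposition}
\begin{proof}
Replace each entry of $X$ and $Y$, and each $\omega_s$, by the family of the indicators of all its events. This gives variables $\widetilde X$, $\widetilde Y$ and $\widetilde\omega$ with values in cubes $\{0,1\}^{T'}$. Every measurable function of $\omega_e$ is a measurable function of $\widetilde\omega_e$. Make $\widetilde\omega$ an array by listing $\widetilde\omega_s$ once for each enumeration of $s$. Together with the given functions for $Y$, it forms a layered array $L$ that represents $\widetilde Y$.

By Lemma~\ref{lem:cube} and Theorem~\ref{thm:weak}, this representation extends to a representation $(L,M)$ of $(\widetilde X,\widetilde Y)$. The proof of that theorem shows that the blocks of $M$ are again cubes.

For each type, fix one enumerated set $s$ of this type. Lemma~\ref{lem:cube} provides a measurable function $H$ such that $H(L_{\le s},M_{<s},\xi)$, with $\xi$ uniform on $[0,1]^T$, defines a conditional of $M_s$ given $(L_{\le s},M_{<s})$. One set $T$ can serve all types. By Lemma~\ref{lem:CS}, we may use this conditional as $g_s$.

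Now let $\prec$ be a linear order on the vertices. It enumerates the vertices of each colour in every finite set, and so it moves $H$ to every set of the same type. With independent uniform variables $\xi_s$, define recursively
\[
M^\prec_s=H(L_{\le s},M^\prec_{<s},\xi_s).
\]
By exchangeability and Lemma~\ref{lem:factor}, $[L,M^\prec]=[L,M]$ for every $\prec$. This remains true if $\prec$ is the random order given by further independent uniform variables $u_i$, one for each vertex.

With this choice, the recursion commutes with relabelling the vertices. Outside the null set of ties, $M^\prec_{\lambda,e}$ is thus a measurable function of $\omega_e$, $\xi_e$ and $(u_i)_{i\in e}$, and this function depends only on $\lambda$. Absorb $u_i$ into $\xi_{\{i\}}$ as one more coordinate. The components of $M^\prec$ that make up $\widetilde X$ are the required functions.
\end{proof}

\subsection{Recovering Points}

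\begin{proof}[Proof of Theorem~\ref{thm:cc}]
We first assume (i) and prove the extension statement, which gives (ii) for trivial $Y$. Take the functions of Proposition~\ref{prop:events}, and write $\Omega$ for the enlarged noise. Fix $\lambda$ and drop it from the notation, apart from $\Omega^\lambda$. The family $(G_E)_{E\in\Sigma}$ has the same law as $(1_E)_{E\in\Sigma}$ has under $\mu$.

Let $\K$ witness countable compactness. By the Lifting Theorem \cite[\S341]{fremlin}, the completion of $\Omega^\lambda$ has a lifting $\rho$. This is a Boolean homomorphism that changes each measurable set by a null set and sends null sets to $\emptyset$. For $x\in\Omega^\lambda$ put
\[
\K_x=\bigl\{K\in\K: x\in\rho\{G_K=1\}\bigr\}.
\]
If $K_1,\dots,K_m\in\K_x$, then $\bigcap_k\{G_{K_k}=1\}$ has positive measure, and hence so has $\bigcap_kK_k$. For every $a\in\Delta$ we can therefore choose
\[
F(a,x)\in\bigcap(\K_x\cap a),
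\]
where an empty intersection is $S$.

Given $E\in\Sigma$, choose sets $K_n\subseteq E$ and $K_n'\subseteq S\setminus E$ in $\K$ whose union has full measure. For almost every $x$, either $G_E(x)=1$ and some $K_n$ lies in $\K_x$, or $G_E(x)=0$ and some $K_n'$ lies in $\K_x$. For such $x$, and for all $a$ in the cone of sets containing every $K_n$ and $K_n'$, we get $1_E(F(a,x))=G_E(x)$. The exceptional pairs $(a,x)$ thus lie in a null set of $\Delta\times\Omega^\lambda$. Making $a$ part of $\omega_\emptyset$ gives a complete representation. If $\K$ is a compact class, we choose $F(x)\in\bigcap\K_x$ instead.

Products and completions of countably compact probability spaces are countably compact \cite[\S451]{fremlin}. So (ii) implies (iii), and under (iii) the completion of $\Omega^\lambda$ is countably compact. Adjoin $S_\lambda$ to this completion as a null set, and extend $F_\lambda$ by the identity. The map is now surjective, so taking preimages identifies $(\Sigma_\lambda,\mu_\lambda)$ with a sub-$\sigma$-algebra. By Pachl's theorem \cite{pachl}, the restriction of a countably compact measure to a sub-$\sigma$-algebra is countably compact. This gives (i).
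\end{proof}

For a perfect measure, we can realize any countable family of events outside a null set, but this null set depends on the family. We let each noise variable carry its own countable family, and we use the events on which they all agree.

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Take the functions of Proposition~\ref{prop:events}, and again write $\Omega$ for the enlarged noise. For $a\in\Delta$ and a label $\lambda$ of $X$, let
\[
\chi_{\lambda,a}=(1_E)_{E\in a\cap\Sigma_\lambda},\qquad G_{\lambda,a}=(G_{\lambda,E})_{E\in a\cap\Sigma_\lambda}.
\]
These maps have the same law on the standard Borel space $\{0,1\}^{a\cap\Sigma_\lambda}$. By perfectness there is a measurable null set $N_{\lambda,a}\subseteq\Omega^\lambda$ outside of which $G_{\lambda,a}$ takes values in $\chi_{\lambda,a}(S_\lambda)$.

Call $y\in\Omega_\tau$ \textbf{$a$-generic} if, for every $\lambda$ and every factor of type $\tau$ in $\Omega^\lambda$, fixing this factor to $y$ leaves a null section of $N_{\lambda,a}$. These are countably many conditions. By Fubini's Theorem, almost every $y$ is $a$-generic for any fixed $a$. Put
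\[
\Omega'_\tau=\{(a,y)\in\Delta\times\Omega_\tau: y\text{ is $a$-generic}\}.
\]
A measurable subset of $\Delta\times\Omega_\tau$ of positive measure has a section of positive measure, so it meets $\Omega'_\tau$. Hence $\Omega'_\tau$ has outer measure $1$. It carries the trace probability measure, for which both projections preserve measure.

For a point $((a_t,x_t))_t$ of $(\Omega')^\lambda$, let $c=\bigcap_ta_t$ and $x=(x_t)_t$. If $x\notin N_{\lambda,c}$, choose the value of $F_\lambda$ to be a point of $S_\lambda$ whose image under $\chi_{\lambda,c}$ is $G_{\lambda,c}(x)$. Otherwise choose it arbitrarily.

We claim that $1_E\circ F_\lambda=G_{\lambda,E}$ outside a nilset, for every $E\in\Sigma_\lambda$. Order the factors in any way. Almost every first point $(a_1,x_1)$ has $E\in a_1$. Fix such a point. Since $x_1$ is $a_1$-generic, the section of $N_{\lambda,a_1}$ at $x_1$ is null. For almost every second point $(a_2,x_2)$, we then have $a_2\supseteq a_1$, and the section of $N_{\lambda,a_1}$ at $(x_1,x_2)$ is null. Continuing through the factors, we end with $c=a_1$ and $x\notin N_{\lambda,c}$. As $E\in c$, the claim follows.

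Products of measure-preserving maps pull nilsets back to nilsets and preserve \eqref{eq:indicators}. So the $F_\lambda$, together with the given functions for $Y$, form the desired representation.

For the converse, suppose that $\mu$ is not perfect. Then there is a measurable $\chi\colon S\to\R$ such that $D=\R\setminus\chi(S)$ has positive outer measure for $\nu=\chi_*\mu$. Let $B\supseteq D$ be a Borel set of least measure. The set $\Theta=D\cup(\R\setminus B)$ has outer measure $1$, and $D=B\cap\Theta$ has positive measure for the trace of $\nu$ on $\Theta$.

Let $X$ be a single entry with empty support and law $\mu$, and let $Y=\chi(X)$. Then $Y$ is represented by the inclusion of $\Omega_\emptyset=\Theta$ into $\R$. An extension would consist of a measure-preserving map $\pi\colon\Omega'_\emptyset\to\Theta$ and a map $F\colon\Omega'_\emptyset\to S$ with $\chi\circ F=\pi$ almost everywhere. This equation fails on $\pi^{-1}(D)$, which has positive measure.
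\end{proof}

\begin{remark}\label{rem:open}
Two questions remain open. First, Theorem~\ref{thm:necessary} characterizes the relative theorem. We do not know whether the mere existence of representations forces a category with conditionals to be identifiable. Second, by Theorem~\ref{thm:cc}, an array whose entry law is perfect but not countably compact has no complete representation with countably compact noise. We do not know whether it always has one with unrestricted noise.
\end{remark}

\appendix

\section{Noise Outsourcing for Cubes}\label{sec:cubes}

The following is the usual coordinate-by-coordinate sampling argument, run along a well-order.

\begin{lemma}\label{lem:cube}
Let $T$ be any set, let $W$ take values in any measurable space, and let $Z$ take values in $\{0,1\}^T$. There is a measurable function $H$ such that $[W,H(W,\xi)]=[W,Z]$, where $\xi$ is uniform on $[0,1]^T$ and independent of $W$. In particular, $\{0,1\}^T$ is disintegrable in $\Stoch$.
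\end{lemma}
\begin{proof}
Well-order $T$. Choose measurable functions $p_t$ with values in $[0,1]$ such that $p_t(W,Z_{<t})$ is a version of $\mathbb P(Z_t=1\mid W,Z_{<t})$. Define recursively $H_t=1$ if $\xi_t<p_t(W,H_{<t})$, and $H_t=0$ otherwise. Each $H_t$ is a measurable function of $(W,\xi_{\le t})$.

We show $[W,H_{\le t}]=[W,Z_{\le t}]$ by transfinite induction. The induction hypothesis gives $[W,H_{<t}]=[W,Z_{<t}]$, because laws are determined by finite marginals. Since $\xi_t$ is independent of $(W,H_{<t})$, the choice of $p_t$ completes the step. Finite marginals then give $[W,H]=[W,Z]$. By Fubini's Theorem, the law of $H(w,\xi)$ is a Markov kernel in $w$, and it is a conditional of $Z$ given $W$.
\end{proof}

\section{Two Counterexamples}\label{sec:counter}

Even the non-relative theorem needs some conditionals, and de Finetti's Theorem is no substitute for them.

\begin{example}
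Consider compact metrizable spaces and weakly continuous Markov kernels. This Markov subcategory of $\Stoch$ satisfies the Cauchy--Schwarz axiom. It has countable Kolmogorov products, since continuity can be tested on functions of finitely many coordinates. Every exchangeable sequence has a representation, with the space of probability measures as latent object.

Let $Y_{ij}$ be the indicator of $\xi_i<\eta_j$, for independent uniform $\xi_i,\eta_j\in[0,1]$. Suppose that \eqref{eq:AH} holds, and regard $h$ as a continuous function to $[0,1]$. The pattern $Y_{11}=Y_{22}=1$, $Y_{12}=Y_{21}=0$ has probability zero. By continuity, for almost every $a$,
\[
h(a,b,c)\,h(a,b',c')\,\bigl(1-h(a,b,c')\bigr)\bigl(1-h(a,b',c)\bigr)=0
\]
for all $b,b'$ in the support of $f(a)$ and all $c,c'$ in the support of $g(a)$. Taking $b=b'$ and $c=c'$ shows that $h(a,\cdot,\cdot)$ is $\{0,1\}$-valued on the product of the supports. A continuous $\{0,1\}$-valued function on a product of compact spaces has only finitely many different rows. So the first two rows of $Y$ coincide with positive probability. But they differ almost surely, a contradiction.
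\end{example}

The completions in Theorem~\ref{thm:cc} cannot be avoided, even for Lebesgue measure.

\begin{example}
Give $S=[0,1]^3$ the Lebesgue $\sigma$-algebra. For independent uniform $\alpha,\xi_1,\xi_2,\dots$, the jointly exchangeable array $X_{ij}=(\alpha,\xi_i,\xi_j)$, $i\ne j$, has a compact entry law. We show that it has no representation in $\Stoch$.

Suppose that it has one. Let $A$ and $B_i$ be the blocks at $\emptyset$ and $\{i\}$, and let $B_i\sim f(A)$ and $X_{12}\sim h(A,B_1,B_2)$. The entries $X_{12}$ and $X_{34}$ are independent given $A$, and they share their first coordinate. Likewise $X_{12}$ and $X_{13}$ are independent given $(A,B_1)$, and they share their second coordinate. Hence $\alpha$ is almost surely a measurable function of $A$, and $\xi_i$ is almost surely a measurable function of $(A,B_i)$, the same function for all $i$.

We can therefore fix a value $a$ of $A$, a number $\alpha_0$ and a measurable function $\xi$ with $f(a)$-null fibres, such that $h(a,b,b')$ is concentrated at $(\alpha_0,\xi(b),\xi(b'))$ for almost all $(b,b')$. For every $P\subseteq[0,1]^2$, the set $\{\alpha_0\}\times P$ is Lebesgue null and thus measurable. Evaluating $h$ on it shows that $(\xi\times\xi)^{-1}(P)$ is measurable for the completion of $f(a)\otimes f(a)$. In particular, $\xi^{-1}(Q)$ is measurable for the completion of $f(a)$, for every $Q\subseteq[0,1]$.

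We finish with Sierpi\'nski's well-ordering argument. Choose $Q$ of least cardinality such that $\xi^{-1}(Q)$ has positive measure. Well-order $Q$ so that its proper initial segments have smaller cardinality, and let $P$ be this order relation. The sections of $(\xi\times\xi)^{-1}(P)$ in one direction are all null. In the other direction, the sections at points of $\xi^{-1}(Q)$ have positive measure. This contradicts Fubini's Theorem.
\end{example}

\end{document}
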